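\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pm}{\mathsf{P}}
\newcommand{\ep}{\epsilon}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\comaj}{comaj}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator*{\res}{res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Full Space of Local Operators in\\ $SU(2)$-Invariant Thirring Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all solutions of the form factor equations of the $SU(2)$
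invariant Thirring model which have only kinematical poles in the physical
strip and grow at most exponentially. The solutions which are
$O(e^{a\beta/2})$ and $O(e^{-b\beta/2})$ when one rapidity $\beta$ tends to
$+\infty$ and $-\infty$ form a space of dimension $2^{a+b}$. We construct them
explicitly and show that the character of this space is the product of a chiral
and an anti-chiral Demazure character of $\widehat{sl_2}$ at level one. As
consequences we prove Nakayashiki's conjecture on vanishing residues and the
conjecture of Jimbo, Miwa, Mukhin and Takeyama that all form factors come from
$\infty$-cycles, and we characterize Nakayashiki's chiral subspace by a
boundedness condition.
\end{abstract}

\section{Introduction}
The $SU(2)$ invariant Thirring model ($SU(2)$ ITM) is an integrable massive
perturbation of the $su(2)$ Wess-Zumino-Witten model at level one. Its local
operators should therefore be counted by products of a chiral and an
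anti-chiral copy of the level one representations $V(\Lambda_0)$,
$V(\Lambda_1)$ of $\widehat{sl_2}$. Nakayashiki \cite{N2} constructed a family
of operators which accounts for the chiral copy of $V(\Lambda_0)$. In this paper
we classify the operators of both chiralities, starting from the form factor
equations and making no ansatz on their solutions.

Let $V=\C v_+\oplus\C v_-$ be the vector representation of $sl_2$, $\Pm$ the
permutation of $V^{\otimes2}$ and
$\mathbf{e}_0=v_+\otimes v_--v_-\otimes v_+$. The $S$-matrix is
\[
S(\beta)=S_0(\beta)\hat S(\beta),\qquad
\hat S(\beta)=\frac{\beta-\pi i\Pm}{\beta-\pi i},\qquad
S_0(\beta)=\frac{\Gamma(\frac{\pi i+\beta}{2\pi i})\Gamma(\frac{-\beta}{2\pi i})}
{\Gamma(\frac{\pi i-\beta}{2\pi i})\Gamma(\frac{\beta}{2\pi i})}.
\]
There are four sectors $(\ep,\ep')\in\{0,1\}^2$. In the bootstrap approach
\cite{Smir} an operator in the sector $(\ep,\ep')$ is a sequence of
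$V^{\otimes n}$-valued meromorphic functions $F_n$ on $\C^n$, with $n\ge0$ and
$n\equiv\ep+\ep'$ mod $2$, such that
\begin{align}
&\Pm_{j,j+1}S_{j,j+1}(\beta_j-\beta_{j+1})F_n(\beta_1,\dots,\beta_n)
=F_n(\dots,\beta_{j+1},\beta_j,\dots),\label{ax1}\\
&\Pm_{n-1,n}\cdots\Pm_{1,2}F_n(\beta_1-2\pi i,\beta_2,\dots,\beta_n)
=\omega_nF_n(\beta_2,\dots,\beta_n,\beta_1),\label{ax2}\\
&2\pi i\res_{\beta_n=\beta_{n-1}+\pi i}F_n
=(I+\omega_n\mathbf{S})\,F_{n-2}(\beta_1,\dots,\beta_{n-2})\otimes\mathbf{e}_0,
\label{ax3}
\end{align}
where $\omega_n=(-1)^{\ep'}e^{-n\pi i/2}$ and
\[
\mathbf{S}=S_{n-1,n-2}(\beta_{n-1}-\beta_{n-2})\cdots
S_{n-1,1}(\beta_{n-1}-\beta_1).
\]
The equations of \cite{N2} are those of the sector $(0,0)$. For the other
sectors see \cite{JMT,JMMT,FJ}.

The equations have to be supplemented by analytic conditions. Set
$x_j=e^{\beta_j}$ and
\[
\Sigma_n=\{\beta_1,\dots,\beta_{n-1}\text{ real and distinct},\
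0\le\Im\beta_n\le2\pi\}.
\]
We call $F_n$ \emph{regular} if $F_n\prod_{j<n}(\beta_n-\beta_j-\pi i)$ is
holomorphic at every point of $\Sigma_n$. We say that $F_n$ is \emph{of type}
$(a,b)$ if on $\Sigma_n$, for each fixed $\beta_1,\dots,\beta_{n-1}$,
\[
F_n=O(|x_n|^{a/2})\quad(\Re\beta_n\to+\infty),\qquad
F_n=O(|x_n|^{-b/2})\quad(\Re\beta_n\to-\infty).
\]
Nothing is required of $F_0$. A solution $(F_n)$ is \emph{admissible} if each
$F_n$ is regular and of some type, which may depend on $n$. These are the usual
requirements (cf.\ \cite[\S2.1]{JMT}), imposed here on the closed strip.

For integers $a,b\ge0$ let $\Oc_{a,b}$ be the space of solutions in the sector
$(a,b)$ mod $2$ all of whose components are regular and of type $(a,b)$. A
solution has spin $s$ if a common shift of the rapidities by $\theta$ multiplies
it by $e^{s\theta}$. In characters we count a vector of spin $s$ and $sl_2$
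weight $m$ by $q^sz^m$. Our main result (Theorem \ref{main}) is an explicit
construction of all elements of $\Oc_{a,b}$ together with the formulae
\begin{equation}\label{main-ch}
\dim\Oc_{a,b}=2^{a+b},\qquad
\ch\Oc_{a,b}=\chi_a(q,z)\,\chi_b(q^{-1},z),
\end{equation}
where, with $\qb{a}{j}$ the $q$-binomial coefficient,
\[
\chi_a(q,z)=\sum_{j=0}^a q^{(a-2j)^2/4}z^{a-2j}\qb{a}{j}.
\]
The function $\chi_a$ is the character of an $sl_2$-stable Demazure module
$D_a$, and the modules $D_\ep\subset D_{\ep+2}\subset\cdots$ exhaust
$V(\Lambda_\ep)$ \cite{FMO,JMMT}. We deduce that the admissible solutions which
are $sl_2$ highest weight vectors are all given by the known integral formula
(Theorem \ref{complete}). We also deduce that the chiral subspace of \cite{N2}
is the span of all admissible solutions of definite spin, in the sector $(0,0)$,
which stay bounded as $\Re\beta_n\to-\infty$ (Theorem \ref{chiral}).

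Let us compare this with earlier work. The integral formula attaches a solution
of (\ref{ax1}), (\ref{ax2}) to a polynomial called a cycle
\cite{Smir,NPT,Tar}. Sequences of cycles which also solve (\ref{ax3}) were found
in \cite{Smir2,NT}. In \cite{N1} Nakayashiki gave a condition on a cycle which
makes the residue vanish, conjectured that it is necessary, and counted the
cycles satisfying it. In \cite{N2} he extended each of them, for even $n$, to a
full sequence. Jimbo, Miwa and Takeyama \cite{JMT} interpreted the counting by
means of $U_{\sqrt{-1}}(\widetilde{sl}_2)$. Jimbo, Miwa, Mukhin and Takeyama
\cite{JMMT} extended the main theorem of \cite{N2} to odd $n$ and to both
chiralities. They called the sequences $\infty$-cycles and conjectured that these
give all form factors. Feigin et al.\ \cite{FJ} related the $\infty$-cycles to a
completed tensor product of modules of level $1$ and $-1$. These works describe
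spaces of polynomials. That the polynomials account for all solutions is an
assumption in them, and it is this assumption which we prove. The truncated
character of \cite{JMMT} corresponds to the limit $a\to\infty$ of
(\ref{main-ch}). The idea of filtering operators by the growth of their form
factors is due to Koubek \cite{K}, for diagonal $S$-matrices. Delfino and Niccoli
\cite{DN} used asymptotic conditions to match both chiralities in the Lee-Yang
model.

The paper is organized as follows. In section 2 we recall the integral formula
and compute its growth and its residues. Section 3 contains the construction of
the operators and the main theorem. The classification of minimal form factors
which is needed there is proved in section 4. Completeness and the chiral
subspace are treated in section 5, and section 6 contains some remarks.
Appendix A collects the properties of the function $\zeta(\beta)$.

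\section{Space of cycles}
Let $R_n$ be the ring of symmetric polynomials in $x_1,\dots,x_n$, let $C_n$ be
the field of symmetric, $2\pi i$-periodic meromorphic functions of
$\beta_1,\dots,\beta_n$, and set $H^{(n)}=\oplus_{j=0}^{n-1}R_nX^j$. We identify
$f_1\wedge\dots\wedge f_\ell$ with the function $\det(f_s(X_{s'}))$. Elements of
$\wedge^\ell H^{(n)}$ and of its scalar extensions are called cycles. They are
graded by $\deg x_j=1$, $\deg X=-1$. We set
\begin{gather*}
\Theta_\pm(X)=\prod_{j=1}^n(1\pm Xx_j),\\
K(X_1,X_2)=\frac{X_1-X_2}{X_1+X_2}
\big(\Theta_+(X_1)\Theta_+(X_2)-\Theta_-(X_1)\Theta_-(X_2)\big),\\
2\Xi_1=\Theta_+-(-1)^n\Theta_-,\qquad
2\Xi_2=K+(-1)^n\Theta_+\wedge\Theta_-.
\end{gather*}
A superscript $(n)$ shows the number of the $x_j$'s when this is needed.

Let $0\le2\ell\le n$. For $M=\{m_1<\dots<m_\ell\}\subset\{1,\dots,n\}$ let
$v_M\in V^{\otimes n}$ have $v_-$ at the positions in $M$ and $v_+$ elsewhere.
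With $X_s=e^{-\alpha_s}$, define for a cycle $P$
\[
\psi_P=\sum_Mv_M\int_{C^\ell}
P(X_1,\dots,X_\ell)\prod_{s<s'}(\alpha_s-\alpha_{s'}+\pi i)
\prod_{s=1}^\ell\frac{g_{m_s}(\alpha_s)\,d\alpha_s}{\Theta_-(X_s)},
\]
where
\[
g_m(\alpha)=\frac1{\alpha-\beta_m}
\prod_{j<m}\frac{\alpha-\beta_j+\pi i}{\alpha-\beta_j}
\prod_{j=1}^n\phi(\alpha-\beta_j),\qquad
\phi(\alpha)=\frac{\Gamma(\frac{\alpha+\pi i}{-2\pi i})}
{\Gamma(\frac{\alpha}{-2\pi i})}.
\]
The contour $C$ runs from $-\infty$ to $+\infty$. The points $\beta_j-2\pi ip$
are on its lower side and the points $\beta_j+(2p-1)\pi i$ on its upper side, for
$p\ge0$. Let $(V^{\otimes n})^{sing}_\lambda$ be the space of highest weight
vectors of weight $\lambda$. We use the following theorem in the form stated in
\cite[\S2]{N1} and \cite[\S2]{N2}.

\begin{theorem}[\cite{NPT,Tar}]\label{known}
For $P\in C_n\otimes_{R_n}\wedge^\ell H^{(n)}$ the function $\psi_P$ is
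meromorphic and takes values in $(V^{\otimes n})^{sing}_{n-2\ell}$. It satisfies
the reduced equations, that is, $(\ref{ax1})$, $(\ref{ax2})$ with $S,\omega_n$
replaced by $\hat S,1$. It vanishes if and only if
$P=\Xi_1\wedge P_1+\Xi_2\wedge P_2$ for some cycles $P_1,P_2$ with coefficients
in $C_n$.
\end{theorem}

For an integer $b$ we put
\[
\Psi^b_P=Z^b_n\psi_P,\qquad
Z_n^b=\exp\Big(\frac{n-2b}4\sum_{j=1}^n\beta_j\Big)
\prod_{j<j'}\zeta(\beta_j-\beta_{j'}).
\]
By Appendix A, multiplication by $Z^b_n$ turns the reduced equations into
(\ref{ax1}), (\ref{ax2}) with $\ep'\equiv b$. If $P$ is homogeneous, a shift of
the integration variables shows that $\Psi_P^b$ has spin $n(n-2b)/4+\deg P$.

All estimates below are made on $\Sigma_n$ with $\beta_1,\dots,\beta_{n-1}$
fixed. We write $f\lesssim|x_n|^\mu$ at $\pm\infty$ if
$f=O(|\beta_n|^c|x_n|^\mu)$ for some $c$ as $\Re\beta_n\to\pm\infty$. We write
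$f\approx|x_n|^\mu$ if in addition $1/f\lesssim|x_n|^{-\mu}$. By Appendix A,
\begin{equation}\label{Z-est}
Z_n^b\approx|x_n|^{\frac{n-b}2-\frac14}\ \text{ at }+\infty,\qquad
Z_n^b\approx|x_n|^{-\frac b2+\frac14}\ \text{ at }-\infty.
\end{equation}

We shall also need cycles with poles. Let $\mathcal K$ be the space of rational
functions of $X$ which are regular at $X=0$ and have only simple poles in $\C$.
An element of $R_n\otimes\wedge^\ell\mathcal K$ is called an $\ell$-form. For an
$\ell$-form $W$ we write $\ord W\le\mu$ if
\[
\deg_{x_n}W\le\ell+\mu,\qquad \deg_{x_n}W|_{X_1=0}\le\ell+\mu-1,
\]
the second condition being empty for $\ell=0$. Let $\iota_tW=\res_{X_1=t}W$. The
operators $\iota_t$ and the substitution $X_1=0$ are mutually anti-commuting
anti-derivations of the exterior algebra. Hence
\begin{equation}\label{ord}
\ord(W\wedge W')\le\ord W+\ord W',\qquad \ord\iota_tW\le\ord W+1.
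\end{equation}

\begin{lemma}\label{growth}
If $P\in\wedge^\ell H^{(n)}$ and $\ord P\le\mu$, then $\psi_P\lesssim|x_n|^\mu$
at $+\infty$ and $\psi_P\lesssim1$ at $-\infty$.
\end{lemma}

\begin{proof}
For large $|\Re\beta_n|$ take as $C$ the real line with fixed detours near
$\beta_1,\dots,\beta_{n-1}$ and a detour of bounded length near $\beta_n$. We
keep it at a fixed positive distance from all the sets $\beta_j+\pi i\Z$. On $C$
the quantity $|1-Xx_j|$ is at least a constant multiple of $1+|Xx_j|$, so that
\[
\Big|\frac{X^p}{\Theta_-(X)}\Big|\le
\text{const}\,\frac{|X|^p}{(1+|X|)^{n-1}(1+|Xx_n|)}.
\]
This is $O(1)$ for $0\le p\le n-1$ and $O(|x_n|^{-1})$ for $1\le p\le n-1$. Thus
$P/\prod_s\Theta_-(X_s)$ is $O(|x_n|^\mu)$ at $+\infty$ and $O(1)$ at $-\infty$,
uniformly on $C^\ell$. By Stirling's formula
$\phi(\alpha-\beta_j)=O((1+|\alpha-\beta_j|)^{-1/2})$. So the rest of the
integrand is bounded by a power of $|\beta_n|$ times
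$\prod_s(1+|\alpha_s|)^{\ell-2-n/2}$, which is integrable since $2\ell\le n$.
\end{proof}

A bar will denote the specialization $(x_{n-1},x_n)=(x,-x)$. For $\ell\ge1$ set
$\rho(P)=\overline P|_{X_\ell=x^{-1}}$. Following \cite{N1} we define
\[
U_{n,\ell}=\{P\in\wedge^\ell H^{(n)}\mid\rho(P)=0\},\qquad U_{n,0}=R_n.
\]
In the sector $(0,0)$ the next proposition is due to Nakayashiki and Takeyama
\cite{NT}; see also \cite{JMMT,FJ}. We include a proof which covers all sectors.

\begin{prop}\label{residue}
Let $P$ be a cycle whose coefficients are symmetric Laurent polynomials. Then
$\psi_P$ is regular. Suppose that $\ell\ge1$ and
\begin{equation}\label{link}
\rho(P)=x^{b+1-n}\prod_{s=1}^{\ell-1}(1-x^2X_s^2)\,P'
\end{equation}
for a cycle $P'$ of the same kind in $x_1,\dots,x_{n-2}$. Then $(\ref{ax3})$ with
$\ep'\equiv b$ holds for $F_n=\Psi^b_P$ and
$F_{n-2}=\gamma^b_{n,\ell}\Psi^b_{P'}$, where
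\[
\gamma^b_{n,\ell}=(-1)^{\ell-1}(2\pi i)^{\ell-n+3}e^{(n-2b)\pi i/4}
\zeta(-\pi i)\neq0.
\]
In particular $\psi_P$ is holomorphic on $\Sigma_n$ for $P\in U_{n,\ell}$.
\end{prop}

\begin{proof}
Each component of $\psi_P$ is a sum of products of integrals
$\int_Cg_m(\alpha)\alpha^{c}f(X)\,d\alpha/\Theta_-(X)$ with $c<\ell$ and
$\deg_X f<n$. The poles of the integrand are the points listed in the definition
of $C$, except that $\beta_j$ occurs only for $j\le m$ and $\beta_j-\pi i$ only
for $j\ge m$. On $\Sigma_n$ the contour is therefore pinched only when
$\beta_n=\beta_j+\pi i$. By the exchange relation we may assume $j=n-1$.

Put $\beta_{n-1}=\beta$, $x=e^\beta$ and $\beta_n=\beta+\pi i+\delta$. As
$\delta\to0$ two simple poles pinch the contour at
\[
\alpha=\beta-\pi i\ \ (\text{if }m\le n-1),\qquad
\alpha=\beta\ \ (\text{if }m\ge n-1),\qquad
\alpha=\beta+\pi i\ \ (\text{if }m=n).
\]
Each pinch gives a simple pole in $\delta$ whose residue is proportional to the
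value of $\alpha^cf(X)$ at that point. Use for $f$ the basis consisting of
$f_\pm=(1\pm xX)/2$ and $(1-x^2X^2)X^p$, $0\le p\le n-3$. The middle point
contributes only for $f_+$, and the outer points only for $f_-$. So a double pole
of $\psi_P$ can only come from two variables $\alpha_s,\alpha_{s'}$, $s<s'$,
placed at neighbouring pinch points. Since $m_s<m_{s'}$ we then have
$\alpha_s-\alpha_{s'}+\pi i=0$, and the contribution vanishes. Thus $\psi_P$ is
regular.

As the pole is simple, in computing the residue we may replace the coefficients
of $P$ by constants, namely by their values at $\delta=0$. Set
$\tilde P=\prod_{s<\ell}(1-x^2X_s^2)P'$. Since $\overline P$ is even in $x$,
(\ref{link}) shows that
\begin{equation}\label{split}
\overline P-\tilde P\wedge\big(x^{b+1-n}f_++(-x)^{b+1-n}f_-\big)
\end{equation}
vanishes at $X_\ell=\pm x^{-1}$. It is then divisible by
$\prod_{s\le\ell}(1-x^2X_s^2)$ and gives no pole.

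Consider $\tilde P\wedge f_+$. The components with $n-1,n\notin M$ have no pole.
Suppose that exactly one of $n-1,n$ is in $M$. Then only $\alpha_\ell$ is
pinched, at $\beta$. Using $\Gamma(\frac12)=\sqrt\pi$ and
$\Gamma(-\frac12)=-2\sqrt\pi$ we find near this point
\[
\frac{g_m(\alpha)f_+(X)}{\Theta_-(X)}\sim
\mp\frac{\prod_{j\le n-2}h(\beta-\beta_j)}{(\alpha-\beta)(\alpha-\beta-\delta)},
\]
with the upper sign for $m=n-1$ and the lower sign for $m=n$. Here
\[
h(u)=\frac{(u+\pi i)\phi(u)}{u(1-e^{-u})}
=\frac{e^{u/2}}{2\pi i}\,\Gamma\Big(\frac12+\frac{iu}{2\pi}\Big)
\Gamma\Big(-\frac{iu}{2\pi}\Big).
\]
For the other variables we use
$\phi(\alpha-\beta)\phi(\alpha-\beta-\pi i)(\alpha-\beta+\pi i)=-2\pi i$. We
obtain
\[
\res_{\delta=0}\psi_{\tilde P\wedge f_+}
=(-1)^{\ell-1}(2\pi i)^\ell\prod_{j\le n-2}h(\beta-\beta_j)\,
\psi_{P'}\otimes\mathbf e_0+w\otimes v_-\otimes v_-
\]
for some $w$. The last term is a difference of highest weight vectors, which
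forces $w=0$. Multiplying by $Z^b_n$ and using (\ref{zeta-eq}) we get
\begin{equation}\label{res-plus}
2\pi i\res_{\delta=0}\Psi^b_{\tilde P\wedge f_+}
=\gamma^b_{n,\ell}\,x^{n-1-b}\,\Psi^b_{P'}\otimes\mathbf e_0.
\end{equation}

For $\tilde P\wedge f_-$ we use the following consequence of (\ref{ax1}),
(\ref{ax2}) and $S(\beta)S(-\beta)=I$:
\[
F_n(\dots,\beta,\beta_n)=\omega_n\mathbf S\,\Pm_{n-1,n}
F_n(\dots,\beta_n,\beta+2\pi i).
\]
On the right we meet the same pole, with $\beta$ replaced by $\beta+\pi i$ and
$\delta$ by $-\delta$. This changes $x$ into $-x$ and exchanges $f_+$ and $f_-$.
Since $\Pm\mathbf e_0=-\mathbf e_0$, (\ref{res-plus}) gives
\[
2\pi i\res_{\delta=0}\Psi^b_{\tilde P\wedge f_-}
=\gamma^b_{n,\ell}\,(-x)^{n-1-b}\,\omega_n\mathbf S\,
\Psi^b_{P'}\otimes\mathbf e_0.
\]
Adding the two contributions according to (\ref{split}) proves (\ref{ax3}).
\end{proof}

Fix $\lambda\ge0$. A \emph{$b$-tower} of weight $\lambda$ is a sequence of cycles
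$P_n$, $n=\lambda+2\ell$, $\ell\ge0$, with symmetric Laurent polynomial
coefficients, such that $(P,P')=(P_n,P_{n-2})$ satisfies (\ref{link}) for
$\ell\ge1$. For $b=0,1$ these are the $\infty$-cycles of \cite{JMMT,FJ}. By
Lemma \ref{growth} and Proposition \ref{residue},
\begin{equation}\label{ff}
F_n=\prod_{s=1}^{\ell}(\gamma^b_{\lambda+2s,s})^{-1}\,\Psi^b_{P_n}
\quad(n\ge\lambda),\qquad F_n=0\quad(n<\lambda)
\end{equation}
is an admissible solution. If $b=\ep'+2L$, the cycles
$(-1)^{L\ell}(x_1\cdots x_n)^{-L}P_n$ form an $\ep'$-tower with the same form
factors. So every solution (\ref{ff}) comes from an $\infty$-cycle.

\section{Operators of type $(a,b)$}
We fix $a,b\ge0$ in this section and put $\sigma=(-1)^a$. For $t\in\C^\times$
define a $1$-form and a $2$-form by
\[
B_0(t)=\frac{\Theta_-(X)}{X-t}+\sigma\frac{\Theta_+(X)}{X+t},\qquad
B_1(t)=\frac{(\Theta_+\wedge\Theta_-)(X_1,X_2)}{(X_1-t)(X_2-t)}
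+\sigma\frac{K(X_1,X_2)}{(X_1+t)(X_2+t)}.
\]
Using exterior powers we extend them to $(r+1)$-forms $B_r(t)$, and we define
$r$-forms $A_r(t)$:
\[
B_{2s}=B_0\wedge\frac{B_1^{\,s}}{s!},\qquad
B_{2s+1}=\frac{B_1^{\,s+1}}{(s+1)!},\qquad
A_r(t)=\iota_tB_r(t).
\]

Choose integers $N,k\ge0$ with $N+2k=a+b$. Choose integers $r_1,\dots,r_k\ge0$
whose sum $r$ is at most $N/2$, and numbers $t_1,\dots,t_k\in\C^\times$ with
distinct squares. Set
\[
Y_j=y_0\wedge\dots\wedge y_{j-1},\qquad
y_s=\frac{X^{a+1+2s}}{\prod_{\nu=1}^k(X^2-t_\nu^2)},
\]
with $Y_0=1$. We define $P_n=0$ for $n<N$ and
\begin{equation}\label{tower}
P_n=\iota_{t_k}\cdots\iota_{t_1}
\Big(B^{(n)}_{r_1}(t_1)\wedge\dots\wedge B^{(n)}_{r_k}(t_k)\wedge Y_j\Big),
\qquad n=N+2j,\ j\ge0.
\end{equation}

\begin{theorem}\label{main}
$(1)$. We have $P_{N+2j}\in\wedge^{r+j}H^{(N+2j)}$, and $(P_n)$ is a $b$-tower of
weight $N-2r$. Its form factors $(\ref{ff})$ belong to $\Oc_{a,b}$.

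\noindent
$(2)$. The solutions obtained in this way generate $\Oc_{a,b}$ as an
$sl_2$-module. An element of $\Oc_{a,b}$ is determined by its components with
$n\le a+b$.

\noindent
$(3)$. The space $\Oc_{a,b}$ has a basis of $2^{a+b}$ solutions of definite spin
and weight, and $\ch\Oc_{a,b}=\chi_a(q,z)\chi_b(q^{-1},z)$.
\end{theorem}

For example let $a=b=1$. The choice $N=0$ gives $P_0=1$, $P_2=1,\dots$, which is
a singlet of spin $0$. The choice $N=2$ gives $P_2=1$, $P_4=X^2,\dots$, which
generates a triplet of spin $0$. The theorem says that there are no other
solutions of type $(1,1)$. These four have the quantum numbers of the
$2\times2$ matrix field of the Wess-Zumino-Witten model.

We begin the proof with the properties of $B_r$.

\begin{lemma}\label{B}
In each variable $B_r(t)$ is $O(X^{n-1})$ at infinity and has poles only at
$\pm t$. It satisfies
\[
\iota_{-t}B_r=\sigma\iota_tB_r,\qquad \ord B_r\le0,\qquad
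\overline{B_r^{(n)}}=\prod_{s=1}^{r+1}(1-x^2X_s^2)\,B_r^{(n-2)}.
\]
For $2r\le n$ we have $A_r(t)\in U_{n,r}$ and $\ord A_r(t)\le1$.
\end{lemma}

\begin{proof}
The properties of $B_r$ are preserved by exterior products, so it is enough to
consider $r=0,1$. We have
\begin{equation}\label{A01}
A_0(t)=\Theta_-(t),\qquad
A_1(t)=\frac{\Theta_+(t)\Theta_-(X)-\Theta_-(t)\Theta_+(X)}{X-t}
=\frac{K(-t,X)}{X+t},
\end{equation}
which gives the relation between the residues. The rest follows from three facts:
$K$ is a polynomial of degree at most $n$ in each $X_s$; $\Theta_\pm$ has degree
one in $x_n$ with $\Theta_\pm(0)=1$; and
$\overline{\Theta^{(n)}_\pm}=(1-x^2X^2)\Theta^{(n-2)}_\pm$. Finally
$\iota_tA_r=\iota_{-t}A_r=0$, so that $A_r$ is a polynomial in the $X_s$. Its
other properties follow from those of $B_r$ and (\ref{ord}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} $(1)$]
Let $W_n$ be the form in the parentheses in (\ref{tower}). Since
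$y_s(-X)=-\sigma y_s(X)$, Lemma \ref{B} shows that the anti-derivation
$\iota_{-t_\nu}-\sigma\iota_{t_\nu}$ kills every factor of $W_n$. Hence
$\iota_{-t_\nu}P_n=\sigma\iota_{t_\nu}P_n=0$ for all $\nu$, and $P_n$ is a
polynomial. For $s<j$ the degree of $y_s$ at infinity is at most
$a-1+2j-2k=n-1-b$. So $P_n$ has degree less than $n$ in each $X_s$.

For $j=0$ we have
\begin{equation}\label{first}
P_N=\pm A_{r_1}(t_1)\wedge\dots\wedge A_{r_k}(t_k)\in U_{N,r}.
\end{equation}
Let $j\ge1$. From $Y_j=\prod_sy_0(X_s)\prod_{s<s'}(X_{s'}^2-X_s^2)$ we get
\[
Y_j|_{X_j=x^{-1}}=\frac{x^{b+1-n}}{\prod_\nu(1-x^2t_\nu^2)}
\prod_{s<j}(1-x^2X_s^2)\,Y_{j-1}.
\]
Each $\overline{B_{r_\nu}}$ vanishes when one of its arguments is $x^{-1}$.
Therefore
\[
\rho(W_n)=\frac{x^{b+1-n}}{\prod_\nu(1-x^2t_\nu^2)}
\prod_s(1-x^2X_s^2)\,W_{n-2},
\]
where $s$ runs over all the variables of $W_{n-2}$. When the $k$ residues are
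taken, $k$ factors of the product cancel the denominator. This gives
(\ref{link}).

We have $\ord y_s\le-1$, because $y_s$ does not depend on $x_n$ and $y_s(0)=0$.
By (\ref{ord}),
\[
\ord P_n\le k-j=\frac{a+b-n}2.
\]
Lemma \ref{growth} and (\ref{Z-est}) now give
\begin{equation}\label{sharp}
\Psi^b_{P_n}\lesssim|x_n|^{\frac a2-\frac14}\ \text{ at }+\infty,\qquad
\Psi^b_{P_n}\lesssim|x_n|^{-\frac b2+\frac14}\ \text{ at }-\infty.
\end{equation}
So every component is of type $(a,b)$.
\end{proof}

A solution of (\ref{ax1}), (\ref{ax2}) is called \emph{minimal} if it is
holomorphic on $\Sigma_n$. For $n\equiv a+b$ let $\Min_n(a,b)$ be the
$sl_2$-module of minimal solutions of type $(a,b)$ with $\ep'\equiv b$. Put
$k=(a+b-n)/2$. The following proposition is proved in the next section.

\begin{prop}\label{min}
If $k<0$ then $\Min_n(a,b)=0$. If $k\ge0$, its highest weight vectors of weight
$n-2\ell$ are spanned by the functions $\Psi^b_P$ with
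$P=A_{r_1}(t_1)\wedge\dots\wedge A_{r_k}(t_k)$, where $\sum r_\nu=\ell$ and the
$t_\nu\in\C^\times$ have distinct squares. It has a basis of vectors of definite
spin and weight, and
\[
\ch\Min_n(a,b)=q^{n(n-2b)/4}\sum_{n_++n_-=n}z^{n_+-n_-}
\qb{k+n_+}{k}\qb{k+n_-}{k}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main} $(2)$, $(3)$]
Let $\Oc_{a,b}(N)$ be the subspace defined by $F_n=0$ for $n<N$. For $F$ in this
subspace, $F_N$ is minimal by (\ref{ax3}) and (\ref{ax1}). So $F\mapsto F_N$
induces an injection
\begin{equation}\label{gr}
\Oc_{a,b}(N)/\Oc_{a,b}(N+2)\longrightarrow\Min_N(a,b),
\end{equation}
which commutes with $sl_2$ and with common real shifts of the rapidities. It is
surjective by (1), (\ref{first}) and Proposition \ref{min}. Its target is zero
for $N>a+b$. This proves (2). Each component of a solution (\ref{ff}) is a finite
sum of functions of definite spin. Hence, by (2), the shifts act diagonalizably
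on $\Oc_{a,b}$, and $\ch\Oc_{a,b}=\sum_n\ch\Min_n(a,b)$.

It remains to evaluate this sum. Fix the weight $m$ and put $A=(a+b+m)/2$,
$B=(a+b-m)/2$. Then $k+n_+=A$, $k+n_-=B$ and $n(n-2b)=(a-2k)^2-b^2$. We also have
\[
\chi_b(q^{-1},z)=q^{-b^2/4}\sum_jz^{b-2j}\qb bj.
\]
After division by $q^{(a^2-b^2)/4}$, the equality of the coefficients of $z^m$
becomes
\begin{equation}\label{qid}
\sum_{k=0}^Bq^{k^2-ak}\qb Ak\qb Bk=\sum_{j=0}^Bq^{j^2-aj}\qb aj\qb b{B-j}.
\end{equation}
Fix $A,B\ge0$ and let $b$ vary, with $a=A+B-b$. Both sides are Laurent
polynomials in $q^b$, so we may assume $b\ge B$. Then (\ref{qid}) reads
\[
{}_2\phi_1(q^{-A},q^{-B};q;q,q^{b+1})
=\qb bB\,{}_2\phi_1(q^{-a},q^{-B};q^{b-B+1};q,q^{B+1}).
\]
This is a special case of Heine's transformation \cite[(III.2)]{GR},
\[
{}_2\phi_1(u,v;w;q,y)=\frac{(w/v;q)_\infty(vy;q)_\infty}
{(w;q)_\infty(y;q)_\infty}\,{}_2\phi_1(uvy/w,v;vy;q,w/v).
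\]
Setting $q=z=1$ in the character gives the dimension.
\end{proof}

\section{Space of minimal form factors}
In this section we prove Proposition \ref{min}. It is trivial for $n=0$, and we
assume $n\ge1$.

A set $M=\{m_1<\dots<m_\ell\}\subset\{1,\dots,n\}$ is called a \emph{ballot set}
if $m_s\ge2s$ for all $s$. Ballot sets are the second rows of the standard
tableaux of shape $(n-\ell,\ell)$. Their number $d_{n,\ell}$ equals
$\dim(V^{\otimes n})^{sing}_{n-2\ell}$. A \emph{descent} of $M$ is a number
$p\notin M$ such that $p+1\in M$. Let $\des M$ be the number of descents and
$\comaj M=\sum_p(n-p)$, the sum being over the descents.

\begin{theorem}\label{basis}
Let $0\le2\ell\le n$. There are cycles $P_M\in U_{n,\ell}$, indexed by the ballot
sets and homogeneous of degree $\comaj M$, with the following property. Let
$a,b\ge0$ and $k=(a+b-n)/2\in\Z$. Then the elements of $\Min_n(a,b)$ with values
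in $(V^{\otimes n})^{sing}_{n-2\ell}$ are exactly the functions
\[
\sum_Mc_M\Psi^b_{P_M},\qquad c_M\in R_n,\quad\deg_{x_n}c_M\le k-\des M,
\]
and the coefficients $c_M$ are unique.
\end{theorem}

The proof needs several lemmas. We shall choose $P_M$ of order at most $\des M$.
These orders are small enough to force the determinant of the $\psi_{P_M}$ to
have no zeros on $\Sigma_n$, and then Cramer's rule applies. A degree count of
this kind was used for determinants of cycles in \cite{N1}. Here it is applied to
the integrals themselves.

For $1\le m\le n$ set
\[
G_m(X)=\prod_{j<m}(1+Xx_j)\prod_{j>m}(1-Xx_j).
\]
The matrix $(G_m(x_j^{-1}))$ is triangular with non-zero diagonal. So the $G_m$
form a basis of the polynomials of degree less than $n$ over
$\C(x_1,\dots,x_n)$. For $L=\{l_1<\dots<l_r\}$ put
$G_L=G_{l_1}\wedge\dots\wedge G_{l_r}$.

Up to normalization, the cycles $\xi$ and $\eta$ in the next proof are those
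which represent a Drinfeld current and its divided square in \cite{JMT,JMMT}. The
expansions in the $G_m$ correspond to the fermionic realization used there.

\begin{lemma}\label{expand}
With an overall sign depending only on $r$ and $\sigma$, we have
\begin{equation}\label{A-exp}
A_r(t)=\pm2^r\sum_{\sharp L=r}\ \prod_{j\in L}x_j
\prod_{j\notin L}\big(1-(-1)^{\sharp\{l\in L\,\mid\, l<j\}}tx_j\big)\,G_L.
\end{equation}
Moreover, with $\hat G_m=(-1)^mG_m$,
\begin{equation}\label{Xi-exp}
\Xi_1=(-1)^n\sum_m\hat G_m,\qquad \Xi_2=2\sum_{m<l}\hat G_m\wedge\hat G_l.
\end{equation}
\end{lemma}

\begin{proof}
Put $\theta=\Theta_-(t)$ and
\[
\xi=\frac{A_1(t)}\theta,\qquad
\eta=\frac{K(X_1,X_2)}{(X_1+t)(X_2+t)}-\frac{\Theta_+(X)}{X+t}\wedge\xi.
\]
By (\ref{A01}) we have $B_1=B_0\wedge\xi+\sigma\eta$, $\iota_tB_0=\theta$ and
$\iota_t\xi=\iota_t\eta=0$. Hence
\begin{equation}\label{A-eta}
A_{2s}=\theta\,\frac{(\sigma\eta)^s}{s!},\qquad
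A_{2s+1}=\theta\,\xi\wedge\frac{(\sigma\eta)^s}{s!}.
\end{equation}

Let $u_m=\prod_{j\le m}(1+Xx_j)\prod_{j>m}(1-Xx_j)$. Then $u_0=\Theta_-$,
$u_n=\Theta_+$, $u_m=(1+Xx_m)G_m$ and $u_{m-1}=(1-Xx_m)G_m$. Summing the identity
\[
u_m(X)u_m(X')-u_{m-1}(X)u_{m-1}(X')=2x_m(X+X')G_m(X)G_m(X')
\]
over $m$ we get
\[
K=\sum_{m=1}^nu_m\wedge u_{m-1},\qquad
\xi=-\frac2\theta\sum_{m=1}^nx_mG_m(-t)\,G_m.
\]
Define the linear map $Tf=\big(f(X)-f(-t)\Theta_+(X)/\theta\big)/(X+t)$. The last
expression in (\ref{A01}) shows that $\eta=(\wedge^2T)K$. We have
$Tu_m=u_m(-t)\sum_{l>m}w_l$, where
\[
w_l=\frac1{X+t}\Big(\frac{u_{l-1}(X)}{u_{l-1}(-t)}-\frac{u_l(X)}{u_l(-t)}\Big)
=\frac{-2x_l\,G_l(X)}{(1-t^2x_l^2)G_l(-t)}.
\]
Thus $\eta=\sum_{m<l}u_m(-t)u_{m-1}(-t)\,w_l\wedge w_m$. In other words
\begin{equation}\label{xieta}
\xi=-2\sum_m\mu_m\mu'_{n+1}G_m,\qquad
\eta=-4\sum_{m<l\le n}\mu_m\mu'_l\,G_m\wedge G_l,
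\end{equation}
where $\mu_m=x_mG_m(-t)$, $\mu'_l=x_l/((1-t^2x_l^2)G_l(-t))$ and
$\mu'_{n+1}=1/\theta$. For $m<l$,
\[
\mu_m\mu'_l=\frac{x_m}{1-tx_m}\,\frac{x_l}{1-tx_l}
\prod_{m<j<l}\frac{1+tx_j}{1-tx_j},
\]
with the second factor omitted if $l=n+1$.

Up to the factor $\pm2^r\theta$, the coefficient of $G_L$ in (\ref{A-eta}) is the
Pfaffian of $(\mu_m\mu'_l)_{m<l}$. The indices run over $L$ if $r$ is even and
over $L\cup\{n+1\}$ if $r$ is odd. Call them $l_1<l_2<\cdots$. Subtracting
$\mu_{l_1}/\mu_{l_2}$ times the second row and column from the first leaves a
single non-zero entry in the first row. By induction the Pfaffian equals
$\mu_{l_1}\mu'_{l_2}\mu_{l_3}\mu'_{l_4}\cdots$. This gives (\ref{A-exp}).

By the definitions, $t\xi\to2\Xi_1$ and $t^2\eta\to2\Xi_2$ as $t\to\infty$. So
(\ref{Xi-exp}) follows from (\ref{xieta}).
\end{proof}

By this lemma $A_r(t)$ is a polynomial in $t$, and the choice of $\sigma$ affects
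only its sign. Let $\Omega_{p,r}$ be the coefficient of $t^{n-p-r}$ in
$2^{-r}A_r(t)$ with $\sigma=1$. It is a linear combination of values of $A_r$.
Hence $\Omega_{p,r}\in U_{n,r}$ and $\ord\Omega_{p,r}\le1$ by Lemma \ref{B}. By
(\ref{A-exp}) it is homogeneous of degree $n-p$.

Decompose a ballot set $M$ into maximal intervals
$\{p_\nu+1,\dots,p_\nu+r_\nu\}$, $1\le\nu\le\des M$. The $p_\nu$ are the descents
of $M$. We define
\[
P_M=\Omega_{p_1,r_1}\wedge\Omega_{p_2,r_2}\wedge\cdots .
\]
Then $P_M\in U_{n,\ell}$, $\deg P_M=\comaj M$ and $\ord P_M\le\des M$.

\begin{lemma}\label{indep}
The functions $\psi_{P_M}$ are linearly independent over the field of meromorphic
functions on $\C^n$.
\end{lemma}

\begin{proof}
Write $\|L\|$ for the sum of the elements of a set $L$. Order the monomials
lexicographically with $x_n>\dots>x_1$. By (\ref{A-exp}) the coordinates of
$\Omega_{p,r}$ in the basis $G_L$ are combinations of square free monomials of
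degree $n-p$. The highest term is
\[
x_{p+1}\cdots x_n\sum_{L\subset\{p+1,\dots,n\},\ \sharp L=r}\pm G_L.
\]
So the highest term of $P_M$ is a monomial times
\begin{equation}\label{top}
\pm G_M+\sum_{\|L\|>\|M\|}c_LG_L,\qquad c_L\in\C.
\end{equation}

Regard the elements of $M$ as closing brackets and the other positions as opening
brackets. This matches each $m\in M$ with some $m^*<m$, $m^*\notin M$, and the
arcs $(m^*,m)$ do not cross. Let $\varphi_m$ be the linear functional which is
$1$ on $\hat G_m$, $-1$ on $\hat G_{m^*}$ and $0$ on the other $\hat G_j$. By
(\ref{Xi-exp}), $\varphi_m(\Xi_1)=0$, and for distinct $m,l\in M$
\[
\tfrac12(\varphi_m\wedge\varphi_l)(\Xi_2)=
\operatorname{sgn}(l-m)-\operatorname{sgn}(l^*-m)
-\operatorname{sgn}(l-m^*)+\operatorname{sgn}(l^*-m^*)=0,
\]
since the arcs do not cross. Thus $\Phi_M=\wedge_{m\in M}\varphi_m$ kills all
multiples of $\Xi_1$ and $\Xi_2$. We have $\Phi_M(G_M)=\pm1$, and $\Phi_M(G_L)=0$
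if $L\ne M$ and $\|L\|\ge\|M\|$. The pairing of the $\Phi_M$ with the vectors
(\ref{top}) is therefore triangular with diagonal entries $\pm1$. It follows that
$\det(\Phi_M(P_{M'}))\ne0$. By Theorem \ref{known} the $\psi_{P_M}$ are linearly
independent over $C_n$.

Suppose that there is a relation with meromorphic coefficients. Take a shortest
one, with one coefficient equal to $1$. By the reduced equations, permuting the
$\beta_j$ or shifting them by $2\pi i$ in the coefficients gives another such
relation, which must be the same one. So the coefficients are in $C_n$, a
contradiction.
\end{proof}

\begin{lemma}\label{liouville}
Let $c\in C_n$ be holomorphic on $\Sigma_n$ and let $\mu\in\Z$. Suppose that
$c\lesssim|x_n|^{\mu+1/4}$ at $+\infty$ and $c\lesssim|x_n|^{-1/4}$ at $-\infty$.
Then $c\in R_n$ and $\deg_{x_n}c\le\mu$. In particular $c=0$ if $\mu<0$.
\end{lemma}

\begin{proof}
For real distinct $\beta_1,\dots,\beta_{n-1}$ the function $c$ is holomorphic in
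$x_n\in\C^\times$. By the bounds it is a polynomial in $x_n$ of degree at most
$\mu$. So the meromorphic function
$\prod_{0\le p\le\mu}(\partial/\partial\beta_n-p)\,c$ vanishes on an open subset
of $\mathbb R^n$, and hence identically. By symmetry the same equation holds in
each $\beta_j$. Thus $c$ is a polynomial of degree at most $\mu$ in each $x_j$.
\end{proof}

\begin{prop}\label{det}
Let $\Delta$ be the determinant of the vectors $\psi_{P_M}$ with respect to a
basis of $(V^{\otimes n})^{sing}_{n-2\ell}$. Put $d=d_{n-2,\ell-1}$, with $d=0$
if $\ell=0$. Then $\Delta$ is a non-zero constant multiple of
\[
\Delta_0=\prod_{j<j'}\Big(\frac{x_j+x_{j'}}{\beta_j-\beta_{j'}+\pi i}\Big)^d.
\]
\end{prop}

\begin{proof}
On $(V^{\otimes n})^{sing}_{n-2\ell}$ the eigenvalue $-1$ of $\Pm_{j,j+1}$ has
multiplicity $d$. So $\Pm_{j,j+1}\hat S_{j,j+1}(\beta)$ has determinant
$\big(\frac{\pi i+\beta}{\pi i-\beta}\big)^d$, and
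$\Pm_{n-1,n}\cdots\Pm_{1,2}$ has determinant $(-1)^{(n-1)d}$. The function
$\Delta_0$ is multiplied by the same factors under the two substitutions in the
reduced equations. Hence $\Delta/\Delta_0\in C_n$. This quotient is holomorphic
on $\Sigma_n$, because $\Delta$ is holomorphic there by Proposition
\ref{residue}, and $\Delta_0$ has neither zeros nor poles there.

For $1\le p\le n-1$, deleting the positions $p,p+1$ is a bijection from the
ballot sets having the descent $p$ to the ballot sets of size $\ell-1$ in
$\{1,\dots,n-2\}$. Therefore
\begin{equation}\label{des-sum}
\sum_M\des M=(n-1)d.
\end{equation}
By Lemma \ref{growth}, $\Delta\lesssim|x_n|^{(n-1)d}$ at $+\infty$ and
$\Delta\lesssim1$ at $-\infty$. On the other hand
$\Delta_0\approx|x_n|^{(n-1)d}$ at $+\infty$ and $\Delta_0\approx1$ at
$-\infty$. By Lemma \ref{liouville} the quotient is a constant, and by Lemma
\ref{indep} it is not zero.
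\end{proof}

\begin{proof}[Proof of Theorem \ref{basis}]
If the $c_M$ are as in the theorem, then $P=\sum c_MP_M$ is in $U_{n,\ell}$ and
$\ord P\le k$. So $\Psi^b_P$ is minimal, and it is of type $(a,b)$ as in
(\ref{sharp}).

Conversely let $F\in\Min_n(a,b)$ take values in
$(V^{\otimes n})^{sing}_{n-2\ell}$. Since $\Pm S(0)=-I$, (\ref{ax1}) shows that
$F$ vanishes on $\beta_n=\beta_{n-1}$. The $S$-matrix is holomorphic and
invertible near the real axis. So by (\ref{ax1}) and (\ref{ax2}), $F$ vanishes on
all the hyperplanes $\beta_n=\beta_j$ and $\beta_n=\beta_j+2\pi i$ near
$\Sigma_n$. These are the only zeros of $Z^b_n$ on $\Sigma_n$, and they are
simple. Hence $\psi=F/Z^b_n$ is a solution of the reduced equations which is
holomorphic on $\Sigma_n$. By (\ref{Z-est}),
\[
\psi\lesssim|x_n|^{k+1/4}\ \text{ at }+\infty,\qquad
\psi\lesssim|x_n|^{-1/4}\ \text{ at }-\infty.
\]
By Lemma \ref{indep} we can write $\psi=\sum c_M\psi_{P_M}$ in a unique way. Here
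$c_M=\Delta_M/\Delta$, where $\Delta_M$ is obtained from $\Delta$ by replacing
$\psi_{P_M}$ with $\psi$. The two determinants transform in the same way, so
$c_M\in C_n$. By Proposition \ref{det}, $c_M$ is holomorphic on $\Sigma_n$. By
the same proposition, Lemma \ref{growth} and (\ref{des-sum}),
\[
c_M\lesssim|x_n|^{k-\des M+1/4}\ \text{ at }+\infty,\qquad
c_M\lesssim|x_n|^{-1/4}\ \text{ at }-\infty.
\]
Lemma \ref{liouville} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{min}]
The module $\Min_n(a,b)$ is generated by its highest weight vectors, which are
described in Theorem \ref{basis}. In particular it is zero for $k<0$.

Let $k\ge0$. A symmetric polynomial of degree at most $e$ in each variable is a
linear combination of products of at most $e$ elementary symmetric polynomials.
Up to sign these products are the coefficients of $A_0(t_1)\cdots A_0(t_e)$.
Taking $e=k-\des M$, we see that $c_MP_M$ is a linear combination of coefficients
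of a polynomial $A_{r_1}(t_1)\wedge\dots\wedge A_{r_k}(t_k)$. It is thus a linear
combination of values of this polynomial at generic $t_\nu$. Conversely these
values are in $U_{n,\ell}$ and have order at most $k$. This proves the statement
on spanning.

For the character we use the standardization of tableaux
(cf.\ \cite[\S7.19]{St}). A semistandard tableau of shape $(n-\ell,\ell)$ with
entries in $\{0,\dots,k\}$ is the same as a ballot set $M$ together with a
sequence $0\le\kappa_1\le\dots\le\kappa_n\le k$ such that $\kappa_p<\kappa_{p+1}$
at each descent $p$. Subtract from $\kappa_j$ the number of descents less than
$j$. This lowers the sum by $\comaj M$ and gives an arbitrary partition with at
most $n$ parts, each at most $k-\des M$. Such partitions index the monomial basis
of the allowed $c_M$. So the allowed cycles $\sum c_MP_M$, graded by degree, have
as character the Schur function
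\[
s_{(n-\ell,\ell)}(1,q,\dots,q^k)=h_{n-\ell}h_\ell-h_{n-\ell+1}h_{\ell-1},
\qquad h_j=\qb{k+j}{k},\quad h_{-1}=0.
\]
Multiply this by $q^{n(n-2b)/4}$ and by the character of the irreducible
$sl_2$-module of highest weight $n-2\ell$, and sum over $\ell$. The coefficient
of each power of $z$ telescopes, and we get the stated formula.
\end{proof}

\section{Completeness and the chiral subspace}
We first consider the assumptions on minimal cycles made in \cite{N1,N2}.

\begin{cor}\label{conj}
Let $0\le2\ell\le n$.

\noindent
$(1)$. Let $n\ge2$ and $P\in\wedge^\ell H^{(n)}$. The residue of $\psi_P$ at
$\beta_n=\beta_{n-1}+\pi i$ vanishes if and only if $\psi_P=\psi_{P'}$ for some
$P'\in U_{n,\ell}$.

\noindent
$(2)$. $U_{n,\ell}\cap\Ker\psi=\Xi_1\wedge U_{n,\ell-1}+\Xi_2\wedge
U_{n,\ell-2}$.
\end{cor}

\begin{proof}
If the residue vanishes, then $\Psi^0_P\in\Min_n(a,0)$ for large $a\equiv n$, by
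Lemma \ref{growth} and Proposition \ref{residue}. So Theorem \ref{basis} provides
$P'$. The converse is part of Proposition \ref{residue}.

In particular $\psi(U_{n,\ell})=\oplus_MR_n\psi_{P_M}$. Its character with
respect to the degree is
\[
s_{(n-\ell,\ell)}(1,q,q^2,\dots)=\frac1{(q;q)_n}
\Big(\qb n\ell-\qb n{\ell-1}\Big).
\]
By \cite{N1} this is also the character of the quotient of $U_{n,\ell}$ by the
right hand side of (2). That quotient maps onto $\psi(U_{n,\ell})$, so the map is
bijective.
\end{proof}

\noindent
\textbf{Remark.} Statement (1) is the conjecture of \cite{N1,N2}, understood
modulo $\Ker\psi$ as in \cite{JMMT}. The qualification is necessary: for $n=2$
the cycle $X=\Xi_1/(x_1+x_2)$ is in $\Ker\psi$ but not in $U_{2,1}$. Statement
(2) is the conjecture under which the injectivity in \cite{N2} was obtained. The
dimension count in \cite{JMT} gives another route to (2), and we do not claim it
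as new.
\medskip

The next theorem is the conjecture of \cite{JMMT}. Some growth condition is
needed in it, since the equations are preserved when each $F_n$ is multiplied by
$\exp(x_1+\dots+x_n)$.

\begin{theorem}\label{complete}
In each of the four sectors, every admissible solution with values in the spaces
$(V^{\otimes n})^{sing}_\lambda$ is given by $(\ref{ff})$ for some
$\infty$-cycle of weight $\lambda$.
\end{theorem}

\begin{proof}
Let $F_N$ be the first non-zero component. It belongs to $\Min_N(a,b)$ for large
$a\equiv\ep$ and $b\equiv\ep'$. By Proposition \ref{min} and (\ref{first}), there
is a linear combination of the towers (\ref{tower}) whose cycles vanish for $n<N$
and whose $N$-particle form factor is $F_N$. As noted after (\ref{ff}), it can be
rewritten as an $\infty$-cycle. Subtract its form factors and repeat. Since $N$
increases at each step, the sum of the $\infty$-cycles obtained is finite in each
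component. It is the required $\infty$-cycle.
\end{proof}

Let $\Oc^{ch}_\ep$ be the span of the admissible solutions of definite spin in
the sector $(\ep,0)$ whose components are bounded as $\Re\beta_n\to-\infty$.
Define $\overline\Oc{}^{ch}_\ep$ in the same way, with the sector $(0,\ep)$ and
$\Re\beta_n\to+\infty$. We grade $V(\Lambda_\ep)$ by the conformal weight, and a
bar over a graded space means that the grading is reversed.

\begin{theorem}\label{chiral}
As graded $sl_2$-modules,
\[
\Oc^{ch}_\ep=\bigcup_{a\equiv\ep}\Oc_{a,0}\simeq V(\Lambda_\ep),\qquad
\overline\Oc{}^{ch}_\ep=\bigcup_{b\equiv\ep}\Oc_{0,b}
\simeq\overline{V(\Lambda_\ep)}.
\]
The space $\Oc^{ch}_0$ coincides with the chiral subspace of \cite{N2}.
\end{theorem}

\begin{proof}
We have $\Oc_{a,0}\subset\Oc^{ch}_\ep$ by Theorem \ref{main}. Let
$F\in\Oc^{ch}_\ep$ have spin $s$ and first non-zero component $F_N$. Then
$F_N\in\Min_N(a,0)$ for some $a$, and Proposition \ref{min} gives $s\ge N^2/4$.
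Since (\ref{gr}) is onto, we can remove $F_N$ by subtracting an element of
$\Oc_{a,0}(N)$ of spin $s$. As $N^2\le4s$, we reach $0$ in finitely many steps.
The anti-chiral case is the same, because the spins in $\Min_N(0,b)$ are at most
$N(N-2b)/4+Nk=-N^2/4$. The isomorphisms follow from the characters.

The towers which define the chiral subspace in \cite[\S3]{N2} have definite spin
and are given by polynomial cycles of degree less than $n$ in each $X_s$. By
Lemma \ref{growth}, (\ref{Z-est}) and Proposition \ref{residue} they belong to
$\Oc_0^{ch}$. Their first components span the spaces $\Psi^0(U_{N,\ell})$. By
Theorem \ref{basis} these spaces contain all highest weight vectors of
$\Min_N(a,0)$. So the subtraction above can be carried out with elements of the
chiral subspace of \cite{N2}, which is therefore the whole of $\Oc^{ch}_0$.
\end{proof}

In particular the subspace of \cite{N2} does not depend on the choices made in
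its construction. For both chiralities together we have the following statement.

\begin{cor}
There is an isomorphism of graded $sl_2$-modules
\[
\bigcup_{a\equiv\ep,\ b\equiv\ep'}\Oc_{a,b}\simeq
V(\Lambda_\ep)\otimes\overline{V(\Lambda_{\ep'})}
\]
which maps each $\Oc_{a,b}$ onto $D_a\otimes\overline{D_b}$.
\end{cor}

\begin{proof}
Set $\Oc_{a,b}=0$ and $\chi_a=0$ for negative indices. Then
$\Oc_{a-2,b}\cap\Oc_{a,b-2}=\Oc_{a-2,b-2}$. Choose a graded $sl_2$-complement
$E_{a,b}$ of $\Oc_{a-2,b}+\Oc_{a,b-2}$ in $\Oc_{a,b}$. By Theorem \ref{main},
\[
\ch E_{a,b}=(\chi_a-\chi_{a-2})(q,z)\cdot(\chi_b-\chi_{b-2})(q^{-1},z).
\]
The $E_{a',b'}$ with $a'\le a$ and $b'\le b$ in the same sector span $\Oc_{a,b}$.
Their dimensions add up to $2^{a+b}$, so the sum is direct. The tensor product
has a decomposition of the same kind with the same characters, and we match the
summands.
\end{proof}

\section{Concluding remarks}
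Let us comment on the difference between (\ref{tower}) and the formulae of
\cite{N2}. The factor $Y_j$ is modelled on the monomial factor and the functions
$Q^{(\pm)}(z)$ of that paper, which go back to \cite{Luk,NT}. In \cite{N2} a
polynomial factor is multiplied by a minimal cycle. The result is polynomial in
the $x_j$, which controls the limit $\Re\beta_n\to-\infty$. Here both factors are
allowed to have poles, and the operators $\iota_{t_\nu}$ remove them. This keeps
the order of $P_n$ at most $(a+b-n)/2$ for every $n$. Thus a minimal form factor
of type $(a,b)$ extends to an operator of the same type, and this is what makes
(\ref{main-ch}) an equality for finite $a$ and $b$.

As in \cite{N2,JMMT}, a local operator has meant a solution of the form factor
equations. We have not studied the convergence of the series for correlation
functions. The isomorphisms in section 5 are isomorphisms of graded
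$sl_2$-modules, and we have not constructed a natural action of
$\widehat{sl_2}\oplus\widehat{sl_2}$. The sine-Gordon model has the same cycles
\cite{JMT}, but its integrals are different and it is not covered by our proofs.

\appendix
\section{Function $\zeta(\beta)$}
Let $\mathsf G$ be the Barnes function. It is entire and satisfies
$\mathsf G(w+1)=\Gamma(w)\mathsf G(w)$. Its zeros are the non-positive integers,
and the zero at $0$ is simple. We set
\[
\zeta(\beta)=\frac{\mathsf G(u)\,\mathsf G(1-u)}
{\mathsf G(u+\frac12)\,\mathsf G(\frac32-u)},\qquad u=\frac{i\beta}{2\pi}.
\]
Up to a constant factor this is the function of \cite[\S4.1]{NT}. The definition
and the difference equation give
\begin{equation}\label{zeta-eq}
\begin{gathered}
\zeta(\beta-2\pi i)=\zeta(-\beta),\qquad
\zeta(-\beta)=S_0(\beta)\zeta(\beta),\\
\zeta(\beta)\zeta(\beta-\pi i)=\frac1{\Gamma(u)\Gamma(\frac12-u)}.
\end{gathered}
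\end{equation}
The strip $-2\pi\le\Im\beta\le0$ corresponds to $0\le\Re u\le1$. There $\zeta$ is
holomorphic, and its only zeros are the simple zeros $\beta=0,-2\pi i$. For
bounded $\Re w$ and $|\Im w|\to\infty$ the classical expansion
\[
\log\mathsf G(1+w)=\tfrac12w^2\log w-\tfrac34w^2+\tfrac12w\log2\pi+O(\log|w|)
\]
implies
$\log\mathsf G(w+\frac12)-\log\mathsf G(w)=\frac12\log\Gamma(w)+O(\log|w|)$.
Hence in the strip
\[
\log|\zeta(\beta)|=-\tfrac12\log|\Gamma(u)\Gamma(1-u)|+O(\log|\beta|)
=\tfrac14|\Re\beta|+O(\log|\beta|),
\]
which gives (\ref{Z-est}).

\end{document}
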